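\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Ksf}{\mathsf{K}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Nsf}{\mathsf{N}}
\newcommand{\Hsf}{\mathsf{H}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\opp}{\mathrm{i}}
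\newcommand{\con}{\Lambda_\theta^{\rm con}(\Gamma)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[Uniqueness of PS-measures on horofunction boundaries]{A short proof of uniqueness for Patterson--Sullivan measures on vector-valued horofunction boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kim and Zimmer proved that a strongly irreducible transverse group of divergence type has exactly one Patterson--Sullivan measure of critical dimension on the vector-valued horofunction boundary, and that this measure is ergodic and carried by conical limit points. We give a short, self-contained proof. One Cauchy--Schwarz estimate shows that Patterson's measure is absolutely continuous with respect to the conical part of every Patterson--Sullivan measure of that dimension, and all three conclusions follow from this. The argument needs no flow space, no covering lemma, and no earlier uniqueness theorem.
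\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gsf$ be a semisimple Lie group whose center is finite and which has no compact factor. We write $X=\Gsf/\Ksf$ for its symmetric space, $o=\Ksf$ for the basepoint, $\kappa:\Gsf\to\fa^+$ for the Cartan projection, $\Delta$ for the simple restricted roots, and $\omega_\alpha$ for the fundamental weight of $\alpha\in\Delta$.

A non-empty set $\theta\subset\Delta$ determines a flag manifold $\Fc_\theta=\Gsf/\Psf_\theta$, a subspace $\fa_\theta=\bigcap_{\alpha\in\Delta\smallsetminus\theta}\ker\alpha$ whose dual has basis $\{\omega_\alpha\}_{\alpha\in\theta}$, and a projection $\pi_\theta:\fa\to\fa_\theta$ which preserves these weights. For $g\in\Gsf$, define $b_g:X\to\fa_\theta$ by
$$
b_g(ho):=\pi_\theta\big(\kappa(h^{-1}g)-\kappa(g)\big).
$$
The \emph{vector-valued horofunction boundary} $\partial_\theta X$ of Kim and Zimmer \cite{KZ26} consists of the locally uniform limits of sequences $\{b_{g_n}\}$ with $g_no\to\infty$. It contains a copy of $\Fc_\theta$, and $\Gsf$ acts on it by $g\xi=\xi\circ g^{-1}-\xi(g^{-1}o)$.

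\begin{definition}\label{defn:PS}
Let $\Ga<\Gsf$, $\phi\in\fa_\theta^*$, and $\delta\ge0$. A \emph{$(\Ga,\phi,\delta)$-Patterson--Sullivan measure} on $\partial_\theta X$ is a Borel probability measure $\mu$ such that $d\ga_*\mu(\xi)=e^{-\delta\phi\xi(\ga o)}\,d\mu(\xi)$ for every $\ga\in\Ga$.
\end{definition}

This extends the classical notion of Patterson \cite{Patterson} and Sullivan \cite{Sullivan}, as well as Quint's notion on $\Fc_\theta$ \cite{Quint}. The dimension of interest is the critical exponent
$$
\delta^\phi(\Ga):=\limsup_{t\to+\infty}\frac1t\log\#\{\ga\in\Ga:\phi(\kappa(\ga))\le t\}.
$$

\subsection{Transverse groups}
Our aim is a short proof of the following result, which is \cite[Theorems 1.6 and 6.3]{KZ26}. Its hypotheses are recalled in Section~\ref{sec:notation}. The irreducibility hypothesis holds for all Zariski dense groups, and $\theta$ need not be invariant under the opposition involution.

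\begin{theorem}[Kim--Zimmer; see Theorem~\ref{thm:main} below]\label{thm:intro}
Let $\Ga<\Gsf$ be $\Psf_\theta$-transverse and strongly $(\Phi_\alpha)_{\alpha\in\theta}$-irreducible. Let $\phi\in\fa_\theta^*$ satisfy
$$
\delta:=\delta^\phi(\Ga)<+\infty\quad\text{and}\quad\sum_{\ga\in\Ga}e^{-\delta\phi(\kappa(\ga))}=+\infty.
$$
Then $\partial_\theta X$ carries exactly one $(\Ga,\phi,\delta)$-Patterson--Sullivan measure. This measure is $\Ga$-ergodic and gives full mass to the conical limit set $\con$. In particular, its support lies in $\Fc_\theta$.
\end{theorem}

Here $\con$ is defined using shadows. Each of its points lies in the limit set $\La_\theta(\Ga)\subset\Fc_\theta$ and is conical for the convergence action of $\Ga$ (Proposition~\ref{prop:conical}), so the theorem holds with either meaning of ``conical.''

For measures on $\La_\theta(\Ga)$, the theorem is due to Canary, Zhang, and Zimmer \cite{CZZ}, who used a flow built from Hilbert geometry and the Hopf argument. Blayac, Canary, Zhu, and Zimmer \cite[Theorem 8.1]{BCZZ} later proved ergodicity without a flow, by establishing a Lebesgue differentiation theorem along shadows as in Roblin \cite{Roblin}. Kim, Oh, and Wang \cite{KOW} treated measures on $\Fc_\theta$ for Zariski dense groups.

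The proof in \cite{KZ26} has two stages. The first verifies the axioms of a well-behaved Patterson--Sullivan system, so that \cite[Theorem 4.1]{KZ25} shows the measure lives on $\con$. The second applies the uniqueness theorem of \cite{CZZ}.

\subsection{Comparison with Patterson's measure}
We replace both stages by one inequality. Let $\nu$ be a measure obtained from Patterson's construction.

\begin{proposition}[see Proposition~\ref{prop:domination} below]
In the setting of Theorem~\ref{thm:intro}, for each $(\Ga,\phi,\delta)$-Patterson--Sullivan measure $\mu$ there is $C>0$ such that
$$
\nu(A)^2\le C\,\mu\big(A\cap\con\big)\quad\text{for all Borel sets }A.
$$
\end{proposition}

The measure $\nu$ does not depend on $\mu$. Hence no two Patterson--Sullivan measures are mutually singular, and the theorem follows in a few lines.

The inequality comes from a second moment bound for shadows. Bounds of this kind are a standard way to show that conical points have positive measure, see \cite{AS,Roblin}. The versions closest to ours are in \cite{BCZZ} and \cite[Section 4]{KZ25}, where they are fed into the Kochen--Stone lemma \cite{KS}. The step which we have not seen elsewhere is to use Patterson's weights in this bound and to apply it to the shadows near an arbitrary compact set. The same computation then yields uniqueness and ergodicity as well.

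As a result, we need neither a differentiation theorem nor the nesting of shadows behind it \cite[Lemma 6.9]{KZ26}, which is the longest of the axiom verifications. Patterson--Sullivan systems and symmetric space shadows are not used either.

The description of horofunctions by linear maps and the definition of shadows are taken from \cite{KZ26}. Our preparatory statements are variants of results proved there, as indicated below, but we prove everything we use. Apart from textbook measure theory and algebraic groups, the only inputs are the standard facts listed in Section~\ref{sec:notation}.

\subsection{Outline of Paper}
Section~\ref{sec:notation} collects background. Section~\ref{sec:compactification} describes horofunctions by linear maps and constructs $\nu$. Section~\ref{sec:shadows} proves three properties of shadows, and Section~\ref{sec:uniqueness} deduces the inequality and the theorem.

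\section{Notations for semisimple Lie groups}\label{sec:notation}

Let $\Asf=\exp\fa$ and $\Asf^+=\exp\fa^+$, and let $\Nsf$ be the unipotent radical of $\Psf_\Delta$. Let $w_0\in\Ksf$ represent the longest Weyl element and let $\opp=-{\rm Ad}_{w_0}$ be the opposition involution of $\fa$, so that $\kappa(g^{-1})=\opp\kappa(g)$. Set $\Theta:=\theta\cup\opp^*\theta$. A pair of points of $\Fc_\Theta$ is \emph{transverse} if it lies in the $\Gsf$-orbit of $(\Psf_\Theta,w_0\Psf_\Theta)$.

\subsection{Linear representations}
For $\alpha\in\theta$, let $\Phi_\alpha:\Gsf\to\SL(V_\alpha)$ be the irreducible representation of Tits, as in \cite{KZ26}. There are a $\Phi_\alpha(\Ksf)$-invariant inner product on $V_\alpha$ and an integer $N_\alpha\ge1$ for which the following hold, see \cite[Theorem 7.2]{Tits}, \cite[Sections 6.8, 6.9]{BQ}, and \cite[Section 3]{GGKW}.
\begin{enumerate}[label=(R\arabic*)]
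\item\label{R1} The operator norm of $\Phi_\alpha(g)$ is $e^{N_\alpha\omega_\alpha(\kappa(g))}$, and the ratio of its two largest singular values is $e^{\alpha(\kappa(g))}$.
\item\label{R2} $\Phi_\alpha(\Asf)$ preserves an orthogonal decomposition $V_\alpha=V_\alpha^+\oplus V_\alpha^-$, where $V_\alpha^+$ is a line on which $e^H$ acts by $e^{N_\alpha\omega_\alpha(H)}$ and $\Nsf$ acts trivially.
\item\label{R3} There are continuous equivariant maps assigning a line $\zeta_\alpha(x)\subset V_\alpha$ to each $x\in\Fc_\theta$ and a hyperplane $\zeta_\alpha^*(y)\subset V_\alpha$ to each $y\in\Fc_{\opp^*\theta}$, with $\zeta_\alpha(\Psf_\theta)=V_\alpha^+$ and $\zeta_\alpha^*(w_0\Psf_{\opp^*\theta})=V_\alpha^-$. The map $(\zeta_\alpha)_{\alpha\in\theta}$ is injective.
\end{enumerate}
We also evaluate $\zeta_\alpha$ and $\zeta^*_\alpha$ on $\Fc_\Theta$, via the natural projections. For $g\in\Gsf$, put
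$$
\wh g:=\left(\frac{\Phi_\alpha(g)}{\norm{\Phi_\alpha(g)}}\right)_{\alpha\in\theta}\in\prod_{\alpha\in\theta}\End(V_\alpha).
$$
Let $\Pi_\alpha$ be the orthogonal projection onto $V_\alpha^+$. By \ref{R1} and \ref{R2},
\begin{equation}\label{eqn:projection}
\wh{a_n}\to(\Pi_\alpha)_{\alpha\in\theta}\quad\text{if } a_n\in\Asf^+\text{ and }\min_{\alpha\in\theta}\alpha(\log a_n)\to+\infty.
\end{equation}

A subgroup of $\Gsf$ is \emph{strongly $(\Phi_\alpha)_{\alpha\in\theta}$-irreducible} if each of its finite index subgroups acts irreducibly on every $V_\alpha$, $\alpha\in\theta$.

\subsection{Limit sets and transverse groups}
Let $\Ga<\Gsf$ be discrete. A sequence in $\Ga$ is \emph{escaping} if it takes each value finitely often. Suppose $\alpha(\kappa(\ga_n))\to+\infty$ for all $\alpha\in\theta$ and all escaping sequences. Taking inverses gives the same for $\alpha\in\Theta$. The \emph{limit set} $\La_\Theta(\Ga)$ consists of the limits of sequences $k_n\Psf_\Theta$, where $\ga_n=k_na_n\ell_n\in\Ksf\Asf^+\Ksf$ is escaping, and $\La_\theta(\Ga)$ is its image in $\Fc_\theta$. Both sets are compact and $\Ga$-invariant. The group $\Ga$ is \emph{$\Psf_\theta$-transverse} if, in addition, distinct points of $\La_\Theta(\Ga)$ are transverse.

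\emph{From now on, $\Ga$, $\phi$, and $\delta$ are as in Theorem~\ref{thm:intro}.} For $x,y\in\La_\Theta(\Ga)$ and any single $\alpha\in\theta$, we have
\begin{equation}\label{eqn:transverse}
\zeta_\alpha(x)\subset\zeta_\alpha^*(y)\quad\Longleftrightarrow\quad x=y.
\end{equation}
Indeed, by equivariance it is enough to consider the pairs $(\Psf_\Theta,w_0\Psf_\Theta)$ and $(\Psf_\Theta,\Psf_\Theta)$. For the first, $V_\alpha^+\not\subset V_\alpha^-$. For the second, $\zeta^*_\alpha(\Psf_\Theta)$ is the orthogonal complement of $\Phi_\alpha(w_0^{-1})V_\alpha^+$, and this line lies in $V_\alpha^-$ because its weight is not $N_\alpha\omega_\alpha$.

By \eqref{eqn:transverse}, the projection $\La_\Theta(\Ga)\to\La_\theta(\Ga)$ is injective, hence a homeomorphism. We identify the two sets and call them $\La$. The action of $\Ga$ on $\La$ is a convergence action \cite[Theorem 4.16]{KLP}. A point $x\in\La$ is \emph{conical} for this action if there are $\{\ga_n\}\subset\Ga$ and distinct $a,y\in\La$ such that $\ga_n^{-1}x\to a$ and $\ga_n^{-1}z\to y$ for all $z\in\La\smallsetminus\{x\}$.

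The next lemma is standard, compare \cite[Lemma 3.5]{KZ26}.

\begin{lemma}\label{lem:limits}
Every escaping sequence $\{\ga_n\}\subset\Ga$ has a subsequence along which $\wh{\ga_n}\to S$ and $\wh{\ga_n^{-1}}\to S'$, where for some $x,y\in\La$ and all $\alpha\in\theta$,
$$
\im S_\alpha=\zeta_\alpha(x),\quad\ker S_\alpha=\zeta_\alpha^*(y),\quad\im S'_\alpha=\zeta_\alpha(y),\quad\ker S'_\alpha=\zeta_\alpha^*(x).
$$
\end{lemma}

\begin{proof}
Write $\ga_n=k_na_n\ell_n\in\Ksf\Asf^+\Ksf$, and pass to a subsequence with $k_n\to k$ and $\ell_n\to\ell$. Then $\ga_n^{-1}=(\ell_n^{-1}w_0)(w_0^{-1}a_n^{-1}w_0)(k_nw_0)^{-1}$ is also a Cartan decomposition, so $x:=k\Psf_\Theta$ and $y:=\ell^{-1}w_0\Psf_\Theta$ lie in $\La$. By \eqref{eqn:projection}, the limits are
$$
S_\alpha=\Phi_\alpha(k)\Pi_\alpha\Phi_\alpha(\ell)\quad\text{and}\quad S_\alpha'=\Phi_\alpha(\ell^{-1}w_0)\Pi_\alpha\Phi_\alpha(kw_0)^{-1}.
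$$
Their images and kernels are given by \ref{R3}, as $w_0^2\in\Psf_\Theta$.
\end{proof}

\section{Compactifications and Patterson--Sullivan measures}\label{sec:compactification}

In this section we set up a linear model for horofunctions, following \cite[Lemma 4.6 and Proposition 4.7]{KZ26}, and carry out Patterson's construction.

\subsection{A linear model}
Let $\Tc$ be the closure of $\{\wh g:g\in\Gsf\}$. It is a compact set of tuples of operators of norm one, and $\Gsf$ acts on it by $(gT)_\alpha=\Phi_\alpha(g)T_\alpha/\norm{\Phi_\alpha(g)T_\alpha}$. For $T\in\Tc$, define $\xi_T:X\to\fa_\theta$ by
$$
N_\alpha\omega_\alpha\xi_T(ho)=\log\norm{\Phi_\alpha(h^{-1})T_\alpha}\quad\text{for }\alpha\in\theta.
$$
The map $T\mapsto\xi_T$ is equivariant and continuous for the compact-open topology, and $\xi_{\wh g}=b_g$ by \ref{R1}. Hence
$$
M:=\{\xi_T:T\in\Tc\}=\overline{\{b_g:g\in\Gsf\}}
$$
is a compact metrizable $\Gsf$-space, and $\partial_\theta X$ is a closed invariant subset. We will work on all of $M$.

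For $S,T\in\Tc$, set
$$
\ip{S,\xi_T}:=\min_{\alpha\in\theta}\norm{S_\alpha T_\alpha}^{1/N_\alpha}\in[0,1],
$$
and abbreviate $\ip{\wh g,\xi}$ to $\ip{g,\xi}$. By \ref{R1},
\begin{equation}\label{eqn:pairing}
-\log\ip{g,\xi}=\max_{\alpha\in\theta}\big(\omega_\alpha\kappa(g)-\omega_\alpha\xi(g^{-1}o)\big),
\end{equation}
and each term in the maximum is non-negative. So $\ip{S,\xi_T}$ depends on $T$ only through $\xi_T$ when $S=\wh g$, and by density the same holds for all $S\in\Tc$. Since $\Tc$ is compact, the resulting function on $\Tc\times M$ is continuous.

For $x\in\Fc_\theta$, choose unit vectors $v_\alpha\in\zeta_\alpha(x)$ and define $\iota(x):X\to\fa_\theta$ by
$$
N_\alpha\omega_\alpha\iota(x)(ho)=\log\norm{\Phi_\alpha(h^{-1})v_\alpha}\quad\text{for }\alpha\in\theta.
$$
By \ref{R2}, $\iota(x)(ho)$ is the partial Iwasawa cocycle of $(h^{-1},x)$, so this is the map by which \cite{KZ26} regards $\Fc_\theta$ as a subset of $\partial_\theta X$.

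\begin{lemma}\label{lem:flags}
If $T\in\Tc$ and $\im T_\alpha=\zeta_\alpha(x)$ for all $\alpha\in\theta$, then $\xi_T=\iota(x)$. The map $\iota$ is an equivariant embedding of $\Fc_\theta$ in $\partial_\theta X$.
\end{lemma}

\begin{proof}
Such a $T_\alpha$ has the form $v\mapsto f(v)v_\alpha$ with $\norm f=1$, which gives the first claim. Continuity and equivariance of $\iota$ are clear. Write $x=k\Psf_\theta$ with $k\in\Ksf$, let $H$ be interior to $\fa^+$, and put $g_n=ke^{nH}k^{-1}$. By \eqref{eqn:projection}, $\wh{g_n}$ converges to the tuple $T$ of orthogonal projections onto the lines $\zeta_\alpha(x)$. Thus $\iota(x)=\lim b_{g_n}\in\partial_\theta X$. Moreover, $\ip{T,\iota(x')}=1$ if and only if $x'=x$, so $\iota$ is injective.
\end{proof}

\subsection{Patterson's measure}
For $g\in\Gsf$ and $\xi\in M$, write
$$
\abs g:=\phi(\kappa(g))\quad\text{and}\quad B(g,\xi):=\phi\xi(g^{-1}o).
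$$
Directly from the definitions,
\begin{equation}\label{eqn:cocycle}
B(gh,\xi)=B(g,h\xi)+B(h,\xi)\quad\text{and}\quad B(g,b_h)=\abs{gh}-\abs h.
\end{equation}
If $\phi=\sum_{\alpha\in\theta}c_\alpha\omega_\alpha$ and $L:=\sum_{\alpha\in\theta}\abs{c_\alpha}$, then \eqref{eqn:pairing} shows that
\begin{equation}\label{eqn:distortion}
\ip{g,\xi}\ge e^{-R}\quad\Longrightarrow\quad\abs g-LR\le B(g,\xi)\le\abs g+LR.
\end{equation}

By a \emph{PS-measure} we mean a Borel probability measure $\mu$ on $M$ such that
\begin{equation}\label{eqn:PS}
\mu(\ga A)=\int_Ae^{-\delta B(\ga,\xi)}\,d\mu(\xi)\quad\text{for all }\ga\in\Ga\text{ and all Borel }A\subset M.
\end{equation}
The measures of Definition~\ref{defn:PS} are exactly the PS-measures carried by $\partial_\theta X$.

Since $\delta<+\infty$, every set $\{\ga\in\Ga:\abs\ga\le t\}$ is finite, and
$$
Q(s):=\sum_{\ga\in\Ga}e^{-s\abs\ga}
$$
is finite for $s>\delta$. Divergence at $\delta$ and Fatou's lemma give $Q(s)\to+\infty$ as $s\searrow\delta$. Following \cite{Patterson}, let
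$$
\nu_s:=\frac1{Q(s)}\sum_{\ga\in\Ga}e^{-s\abs\ga}\,\Dc_{b_\ga},
$$
where $\Dc_\xi$ is the Dirac mass at $\xi$. Fix $s_j\searrow\delta$ such that $\nu_{s_j}$ converges weak-$*$ to a probability measure $\nu$ on $M$. By \eqref{eqn:cocycle} and the identity $\ga b_h=b_{\ga h}$, the measure $\nu_s$ satisfies \eqref{eqn:PS} with $s$ in place of $\delta$. Since $B(\ga,\cdot)$ is continuous, $\nu$ is a PS-measure.

\section{Shadows and conical limit sets}\label{sec:shadows}

For $\ga\in\Ga$ and $R>0$, the \emph{shadow} of $\ga$ is the open set
$$
\Oc_R(\ga):=\ga\cdot\{\eta\in M:\ip{\ga,\eta}>e^{-R}\}.
$$
The \emph{conical limit set} $\con$ is the Borel set of all $\xi\in M$ which, for some $R$, lie in $\Oc_R(\ga)$ for infinitely many $\ga\in\Ga$. By \eqref{eqn:pairing}, $\Oc_R(\ga)\cap\partial_\theta X$ is the shadow defined in \cite{KZ26}. The first proposition below shows that $\con\subset\partial_\theta X$, so the conical limit sets agree too.

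We need three facts. They correspond to \cite[Proposition 5.3]{KZ26}, to \cite[Lemma 6.10]{KZ26}, and to the version of Sullivan's shadow lemma in \cite{KZ26}.

\begin{proposition}\label{prop:conical}
Let $\{\ga_n\}\subset\Ga$ be escaping and let $\xi\in\bigcap_n\Oc_R(\ga_n)$. Then a subsequence of $\{b_{\ga_n}\}$ converges to $\xi$, and $\xi=\iota(x)$ for some $x\in\La$ which is conical for the convergence action.
\end{proposition}

\begin{proposition}\label{prop:aligned}
For each $R>0$ there is $D\ge0$ such that all $g,h\in\Ga$ with $\Oc_R(g)\cap\Oc_R(h)\ne\emptyset$ satisfy
$$
\abs h\ge\abs g+\abs{g^{-1}h}-D\quad\text{or}\quad\abs g\ge\abs h+\abs{h^{-1}g}-D.
$$
\end{proposition}

\begin{proposition}[Shadow Lemma]\label{prop:shadow}
For each PS-measure $\mu$ there are $R>0$ and $C\ge1$ such that
$$
C^{-1}e^{-\delta\abs\ga}\le\mu(\Oc_R(\ga))\le Ce^{-\delta\abs\ga}\quad\text{for all }\ga\in\Ga.
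$$
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:conical}}
Write $\ga_n^{-1}\xi=\xi_{T_n}$. Passing to a subsequence, let $T_n\to T$ in $\Tc$, let $S,S',x,y$ be as in Lemma~\ref{lem:limits}, and let $\ga_n^{-1}x\to a\in\La$.

We have $\ip{S,\xi_T}\ge e^{-R}$, so $S_\alpha T_\alpha\ne0$ for all $\alpha\in\theta$. Hence $\ga_nT_n$ converges to $(S_\alpha T_\alpha/\norm{S_\alpha T_\alpha})_{\alpha\in\theta}$, whose entries have images $\zeta_\alpha(x)$. Since $\xi=\xi_{\ga_nT_n}$ for every $n$, Lemma~\ref{lem:flags} gives
$$
\xi=\iota(x)=\xi_S=\lim b_{\ga_n}.
$$

It follows that $\xi_T=\iota(a)$. So $\ip{S,\iota(a)}>0$, that is, $\zeta_\alpha(a)\not\subset\zeta_\alpha^*(y)$ for all $\alpha\in\theta$, and $a\ne y$ by \eqref{eqn:transverse}. If $z\in\La\smallsetminus\{x\}$, then $\zeta_\alpha(z)\not\subset\ker S'_\alpha$ by \eqref{eqn:transverse}, so $\zeta_\alpha(\ga_n^{-1}z)\to\im S'_\alpha=\zeta_\alpha(y)$ for all $\alpha\in\theta$. Thus $\ga_n^{-1}z\to y$, and $x$ is conical.
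\qed

\subsection{Proof of Proposition~\ref{prop:aligned}}
The following claim condenses the arguments of \cite[Lemmas 6.6 and 6.8]{KZ26}.

\medskip
\noindent\textbf{Claim:} There is $R'>0$ such that, for all $h,k\in\Ga$ and $\eta\in M$ with $\ip{h,\eta}\ge e^{-R}$,
$$
\ip{k,\eta}\ge e^{-R'}\quad\text{or}\quad\ip{h,b_{k^{-1}}}\ge e^{-R'}.
$$

\noindent\emph{Proof of Claim:} Otherwise there are sequences with
$$
\ip{h_n,\eta_n}\ge e^{-R},\qquad\ip{k_n,\eta_n}\to0,\qquad\ip{h_n,b_{k_n^{-1}}}\to0.
$$
For fixed $g$, the function $\ip{g,\cdot}$ has a positive minimum on $M$, so $\{k_n\}$ and $\{h_n\}$ are escaping. By Lemma~\ref{lem:limits} we may assume that $\wh{h_n}\to P$, $\wh{k_n}\to S$, $\wh{k_n^{-1}}\to S'$, and $\eta_n\to\xi_T$, where for some $y,z\in\La$ and all $\alpha\in\theta$,
$$
\ker P_\alpha=\zeta^*_\alpha(y),\qquad\ker S_\alpha=\zeta^*_\alpha(z),\qquad\im S'_\alpha=\zeta_\alpha(z).
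$$
The third condition gives $P_\alpha S'_\alpha=0$ for some $\alpha$, so $y=z$ by \eqref{eqn:transverse}. Thus $\ker P_\alpha=\ker S_\alpha$ for all $\alpha$. But the first condition gives $P_\alpha T_\alpha\ne0$ for all $\alpha$, while the second gives $S_\alpha T_\alpha=0$ for some $\alpha$. This is a contradiction.\hfill$\blacktriangleleft$
\medskip

Given $\xi\in\Oc_R(g)\cap\Oc_R(h)$, put $k=g^{-1}h$ and $\eta=h^{-1}\xi$. Then $\ip{h,\eta}$ and $\ip{g,k\eta}$ exceed $e^{-R}$, so the Claim applies. In its first case, \eqref{eqn:cocycle} and \eqref{eqn:distortion} give
$$
\abs h+LR\ge B(h,\eta)=B(g,k\eta)+B(k,\eta)\ge\abs g+\abs{g^{-1}h}-LR-LR'.
$$
In its second case, since $hk^{-1}=g$, they give
$$
\abs g-\abs{h^{-1}g}=B(h,b_{k^{-1}})\ge\abs h-LR'.
$$
So we can take $D=L(2R+R')$.
\qed

\subsection{Proof of Proposition~\ref{prop:shadow}}
We first show, by the argument of \cite[Lemma 3.8]{KZ26}, that for any $S,T\in\Tc$ there is $\ga\in\Ga$ with $\ip{S,\ga\xi_T}>0$. Let $\Hsf$ be the identity component of the Zariski closure of the image of $\Ga$ in $\prod_{\alpha\in\theta}\SL(V_\alpha)$. A finite index subgroup of $\Ga$ has Zariski dense image in $\Hsf$, and it acts irreducibly on each $V_\alpha$. So the Zariski open sets
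$$
\{u\in\Hsf:S_\alpha u_\alpha T_\alpha\ne0\},\qquad\alpha\in\theta,
$$
are non-empty. As $\Hsf$ is an irreducible variety, their intersection is non-empty, and hence contains the image of some $\ga\in\Ga$. This $\ga$ is as required.

Thus, for each $S\in\Tc$, the countably many $\Ga$-translates of $\{\eta:\ip{S,\eta}>0\}$ cover $M$. By \eqref{eqn:PS}, this set has positive $\mu$-measure. The continuous function $S\mapsto\int\ip{S,\eta}d\mu(\eta)$ is therefore positive on the compact set $\Tc$, so it is at least $2e^{-R}$ for some $R>0$. Since $\ip{\cdot,\cdot}\le1$, we get
$$
e^{-R}\le\mu\big(\ga^{-1}\Oc_R(\ga)\big)\le1\quad\text{for all }\ga\in\Ga.
$$
Applying \eqref{eqn:PS} and \eqref{eqn:distortion} to $A=\ga^{-1}\Oc_R(\ga)$ gives the result with $C=e^{R+\delta LR}$.
\qed

\section{Uniqueness and ergodicity}\label{sec:uniqueness}

In this section we prove the following.

\begin{theorem}\label{thm:main}
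The measure $\nu$ is the only PS-measure on $M$. It is $\Ga$-ergodic, and $\nu(\con)=1$.
\end{theorem}

Since $\con\subset\iota(\Fc_\theta)\subset\partial_\theta X$ by Proposition~\ref{prop:conical}, this implies Theorem~\ref{thm:intro}. We deduce it from the inequality announced in the introduction.

\begin{proposition}\label{prop:domination}
For each PS-measure $\mu$ there is $C>0$ such that
$$
\nu(A)^2\le C\,\mu\big(A\cap\con\big)\quad\text{for all Borel sets }A\subset M.
$$
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:domination}}
Fix $R$ as in the Shadow Lemma for $\mu$, and then $D$ as in Proposition~\ref{prop:aligned}. Write $\Oc(\ga)=\Oc_R(\ga)$.

\begin{lemma}\label{lem:moment}
There is $C>0$ such that for every $s\in(\delta,\delta+1]$ and every subset $I\subset\Ga$,
$$
\bigg(\frac1{Q(s)}\sum_{\ga\in I}e^{-s\abs\ga}\bigg)^2\le C\,\mu\bigg(\bigcup_{\ga\in I}\Oc(\ga)\bigg).
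$$
\end{lemma}

\begin{proof}
The constants implicit in $\lesssim$ below do not depend on $s$ or $I$. Put $\epsilon=s-\delta$ and
$$
F:=\sum_{\ga\in\Ga}e^{-\epsilon\abs\ga}\,\mathbf 1_{\Oc(\ga)}.
$$
Call $(g,h)\in\Ga^2$ \emph{aligned} if $\abs h\ge\abs g+\abs{g^{-1}h}-D$. By Proposition~\ref{prop:aligned}, if $\Oc(g)$ meets $\Oc(h)$, then $(g,h)$ or $(h,g)$ is aligned. Also $e^{-\epsilon\abs g}\lesssim1$, because $\abs{\cdot}$ is bounded below on $\Ga$. Using the upper bound in the Shadow Lemma, we obtain
\begin{align*}
\int F^2\,d\mu&\le2\sum_{(g,h)\text{ aligned}}e^{-\epsilon\abs g}e^{-\epsilon\abs h}\,\mu(\Oc(h))\lesssim\sum_{(g,h)\text{ aligned}}e^{-s\abs h}\\
&\lesssim\sum_{g,h\in\Ga}e^{-s\abs g}e^{-s\abs{g^{-1}h}}=Q(s)^2.
\end{align*}
Let $E=\bigcup_{\ga\in I}\Oc(\ga)$. By the lower bound in the Shadow Lemma and the Cauchy--Schwarz inequality,
\begin{equation*}
\sum_{\ga\in I}e^{-s\abs\ga}\lesssim\sum_{\ga\in I}e^{-\epsilon\abs\ga}\mu(\Oc(\ga))\le\int_EF\,d\mu\lesssim\mu(E)^{1/2}\,Q(s).\qedhere
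\end{equation*}
\end{proof}

By inner regularity of $\nu$, it suffices to prove the proposition for non-empty compact $A$. Fix a metric on $M$, let $U_n$ be the open $1/n$-neighborhood of $A$, and set
$$
I_n:=\{\ga\in\Ga:b_\ga\in U_n\text{ and }\abs\ga>n\},\qquad E_n:=\bigcup_{\ga\in I_n}\Oc(\ga).
$$
Only finitely many $\ga$ have $\abs\ga\le n$, and $Q(s_j)\to+\infty$. So weak-$*$ convergence and Lemma~\ref{lem:moment} give, for each $n$,
$$
\nu(A)\le\nu(U_n)\le\liminf_{j\to+\infty}\nu_{s_j}(U_n)=\liminf_{j\to+\infty}\frac1{Q(s_j)}\sum_{\ga\in I_n}e^{-s_j\abs\ga}\le\big(C\mu(E_n)\big)^{1/2}.
$$
The sets $E_n$ decrease, so $\nu(A)^2\le C\mu(\bigcap_nE_n)$.

If $\xi\in\bigcap_nE_n$, choose $\ga_n\in I_n$ with $\xi\in\Oc(\ga_n)$. This sequence is escaping, so $\xi\in\con$. By Proposition~\ref{prop:conical}, a subsequence of the points $b_{\ga_n}\in U_n$ converges to $\xi$, so $\xi\in A$. Hence $\bigcap_nE_n\subset A\cap\con$, which completes the proof.
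\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Taking $\mu=\nu$ and $A=M\smallsetminus\con$ in Proposition~\ref{prop:domination} gives $\nu(\con)=1$.

Now let $\mu$ be any PS-measure. If $A$ is a $\Ga$-invariant Borel set with $\mu(A)>0$, then the normalized restriction of $\mu$ to $A$ is a PS-measure. Applying Proposition~\ref{prop:domination} to this restriction gives $\nu(M\smallsetminus A)=0$. This cannot happen for both $A$ and its complement, so $\mu$ is ergodic.

Finally, Proposition~\ref{prop:domination} gives $\nu\ll\mu$, and we conclude as in \cite{Sullivan}. Both measures satisfy \eqref{eqn:PS}, so $d\nu/d\mu$ is $\Ga$-invariant $\mu$-almost everywhere, hence constant by ergodicity. As both are probability measures, $\mu=\nu$.
\qed

\end{document}
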